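\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\Obar}{\overline\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\pt}{\widetilde\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Convex domains with algebraic Kobayashi distance are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every strongly convex domain in $\C^n$, $n\ge2$, is a $C^\infty$ limit of strongly convex domains whose complex geodesics are all \emph{rational} and whose Kobayashi and Carath\'eodory distances, pluricomplex Green function and Lempert left inverses are given by \emph{algebraic} functions. The approximating domains come from a substitute for the Riemann mapping theorem: up to an arbitrarily small error, every strongly convex domain can be reached from the ball by finitely many birational changes of variables and projective dualities. We also prove that the Kobayashi distance of a real analytic strongly convex domain is algebraic if and only if its geodesics are algebraic, and if and only if their left inverses are.
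\end{abstract}
\maketitle

\section{Introduction}

On the unit ball of $\C^n$, the Kobayashi distance $k(z,w)$ is given by
$$\tanh^2k(z,w)=1-\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2},$$
and the extremal discs are rational maps of degree one. Thus the basic extremal problems of function theory on the ball have algebraic solutions. We ask how many other domains share this property.

In the plane the answer is well understood. Bell showed that the classical kernel functions of a finitely connected domain are built from at most three functions of one variable, and that they are algebraic exactly when an Ahlfors map is algebraic \cite{B1,B2}. This happens on every quadrature domain \cite{B3}, and quadrature domains are dense by a theorem of Gustafsson \cite{G}. Behind these results is the fact that $\bar z$ agrees, on the boundary of a quadrature domain, with a meromorphic function \cite{AS}.

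In several variables the evidence has pointed the other way. The density theorems for quadrature domains in \cite{B4} concern special classes of domains. Ebenfelt, Xiao and Xu \cite{EXX} proved that a smoothly bounded strongly pseudoconvex domain in $\C^2$ with algebraic Bergman kernel is biholomorphic to the ball. Lempert \cite{L1} solved the extremal problems of Kobayashi and Carath\'eodory on all convex domains, but explicit solutions are known mainly for domains with many symmetries, such as complex ellipsoids and the symmetrized bidisc (see \cite{JP}).

We shall show that the planar picture does survive if the Bergman kernel is replaced by Lempert's extremal objects. These objects are algebraic on a \emph{dense} set of strongly convex domains. The key is to allow $\bar z$ to be a rational function of the point $z$ \emph{and} of the complex tangent plane at $z$. This condition is preserved by birational contact transformations, and there are enough of these to carry the ball close to any strongly convex domain.

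\section{Statement of main results}

Throughout the paper $n\ge2$, $z\cdot\zeta=\sum z_j\zeta_j$, and $\D$ is the unit disc. A \emph{strongly convex domain} is a bounded convex domain $\Om\subset\C^n$ whose boundary $b\Om$ is $C^\infty$ smooth and has positive principal curvatures. We say that $\Om'$ is \emph{$(\ell,\epsilon)$-close} to $\Om$ if there is a diffeomorphism $b\Om\to b\Om'$ within $\epsilon$ of the inclusion in the $C^\ell$ norm.

Put $m(z,w)=\tanh k(z,w)$, and let $\kappa(z,v)$ be the infinitesimal Kobayashi metric. By Lempert's theorem, $k$ is also the Carath\'eodory distance, and $\log m$ is the pluricomplex Green function. A \emph{geodesic} is a holomorphic map $\ph:\D\to\Om$ with a holomorphic left inverse $\Om\to\D$. Lempert constructed a distinguished left inverse $f_\ph$ whose level sets are hyperplane sections of $\Om$. It solves the Carath\'eodory extremal problem, and so it plays the part of an Ahlfors map. A function $u(x)$ of real or complex variables is \emph{algebraic} if $P(x,u(x))\equiv0$ for some nonzero polynomial $P$.

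\begin{theorem}\label{main}
Suppose that $\Om\subset\C^n$ is strongly convex, and let $\ell$ and $\epsilon>0$ be given. There is a strongly convex domain $\Om'$ with real analytic boundary which is $(\ell,\epsilon)$-close to $\Om$ and has the following properties.
\begin{enumerate}
\item The geodesics of $\Om'$ are rational maps of bounded degree.
\item Each left inverse $f=f_\ph$ satisfies an equation
$$q_1(f(z))z_1+\dots+q_n(f(z))z_n=q_0(f(z)),$$
where the $q_j$ are polynomials of bounded degree, not all zero.
\item The functions $m(z,w)$ and $\kappa(z,v)$ of $\Om'$ are algebraic functions of all their real variables.
\end{enumerate}
\end{theorem}

In particular, every bounded convex domain is an increasing union of domains with these three properties.

To describe $\Om'$, assume that $0\in\Om$. The \emph{dual} of a set $E\subset\C^n$ is
$$E^*=\{\zeta:\ z\cdot\zeta\ne1\text{ for all }z\in E\}.$$
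By a \emph{shear} we mean a map
\begin{equation}\label{shear}
z\mapsto z+\mu(z)^k a(z)v,
\end{equation}
or the inverse of one, where $\mu$ is a linear form with $\mu(v)=0$ and $a$ is an affine function. Such a map preserves each line parallel to $v$ and is affine on it. We only use shears that are close to the identity near the origin, and these are birational. We consider the two \emph{moves}
$$\Om\mapsto F(\Om)\qquad\text{and}\qquad\Om\mapsto\bigl(F(\Om^*)\bigr)^*,$$
where $F$ is a shear that is biholomorphic near $\Obar$ or near $\Om^*$, respectively.

Let $\rho$ be a defining function of $\Om$ and write $\partial\rho=(\partial\rho/\partial z_1,\dots,\partial\rho/\partial z_n)$. The boundary lifts to the quadric $Q=\{(z,\zeta)\in\C^{2n}:z\cdot\zeta=1\}$ as the set
$$\Sigma(\Om)=\Bigl\{\Bigl(z,\frac{\partial\rho(z)}{z\cdot\partial\rho(z)}\Bigr):z\in b\Om\Bigr\}.$$
A rational map is \emph{regular} on a compact set if it can be written with a polynomial denominator that has no zero on the set. We say that $\Om$ has a \emph{rational reflection} if $(\bar z,\bar\zeta)$ agrees on $\Sigma(\Om)$ with a rational map of $(z,\zeta)$ that is regular there. For the unit ball, this map is $\tau(z,\zeta)=(\zeta,z)$.

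Theorem~\ref{main} is the combination of the next two theorems.

\begin{theorem}\label{mapping}
Suppose that $\Om$ is strongly convex and contains the origin, and let $\ell$ and $\epsilon>0$ be given. There is a finite sequence of moves which carries the unit ball, through strongly convex domains with real analytic boundary, to a domain $\Om'$ that is $(\ell,\epsilon)$-close to $\Om$ and has a rational reflection.
\end{theorem}

\begin{theorem}\label{reflect}
A strongly convex domain with real analytic boundary and a rational reflection has properties (1)--(3) of Theorem~\ref{main}.
\end{theorem}

Our last theorem is the counterpart of Bell's criterion for algebraic kernel functions.

\begin{theorem}\label{char}
Suppose that $\Om$ is strongly convex with real analytic boundary. The following conditions are equivalent.
\begin{enumerate}
\item The function $m(z,w)$ is algebraic.
\item Every geodesic $\ph$ is algebraic.
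\item Every left inverse $f_\ph$ is algebraic.
\end{enumerate}
When they hold, $\Om$ is semialgebraic and $\kappa$ is algebraic.
\end{theorem}

An algebraic boundary does not by itself imply these conditions. A real ellipsoid $\sum(a_jx_j^2+b_jy_j^2)<1$ with $a_1\ne b_1$ retracts onto an ellipse in the $z_1$-axis, and the Riemann map of that ellipse gives a transcendental geodesic. So Theorem~\ref{main} cannot be proved by merely approximating $\rho$ by polynomials.

Nor can it be proved by changes of variables alone. A normal families argument shows that if $\Om$ is not biholomorphic to the ball, then neither is $\Om'$ once $\epsilon$ is small. When $n=2$, the Bergman kernel of such an $\Om'$ is transcendental by \cite{EXX}, although every $f_\ph$ is algebraic. The two halves of Bell's planar criterion therefore come apart in several variables. We do not settle whether an algebraic Bergman kernel characterizes the ball when $n\ge3$.

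Finally, one cannot ask that $\Om'$ be biholomorphic to $\Om$, as one can in the plane. If $b\Om$ is spherical on an open set but not everywhere, Fefferman's mapping theorem shows that $\Om$ is not biholomorphic to any strongly convex domain with real analytic boundary.

\section{Preliminaries}

In this section $\Om$ is strongly convex, has real analytic boundary, and contains the origin. Note that $\operatorname{Re}(z\cdot\partial\rho)>0$ on $b\Om$. We shall use the following facts. The first three are due to Lempert \cite{L1} (see also \cite{KW}), and the fourth to Chang, Hu and Lee \cite{CHL}.

\begin{itemize}
\item[(L1)] For distinct $z,w\in\Om$ there is a unique geodesic $\ph_{z,w}$ which sends $0$ to $z$ and some $r\in(0,1)$ to $w$. We have $r=m(z,w)$, and no holomorphic map $\D\to\Om$ does the same with a smaller $r$. The infimum defining $\kappa$ is also attained by a geodesic.
\item[(L2)] A geodesic $\ph$ is holomorphic near $\overline\D$ and maps the unit circle into $b\Om$. There is a map $\pt$, holomorphic near $\overline\D$, with $\ph'\cdot\pt=1$ and
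$$\pt(\lambda)=\lambda\,c(\lambda)\,\partial\rho(\ph(\lambda)),\qquad c(\lambda)>0,\quad|\lambda|=1.$$
For $z\in\Om$, the number $f_\ph(z)$ is the only root $\lambda\in\D$ of $(z-\ph(\lambda))\cdot\pt(\lambda)=0$.
\item[(L3)] The function $m$, and the Taylor coefficients at $0$ of $\ph_{z,w}$ and $\pt_{z,w}$, are real analytic in $(z,w)$ off the diagonal.
\item[(L4)] Any two points of $b\Om$ lie on the boundary circle of some geodesic.
\end{itemize}

By (L2) and the argument principle, $\ph\cdot\pt$ has exactly one zero in $\D$ and none on the circle. We call the meromorphic map
$$\psi=\pt/(\ph\cdot\pt)$$
the \emph{dual disc} of $\ph$. The pair $(\ph,\psi)$ maps the circle into $\Sigma=\Sigma(\Om)$, and
\begin{equation}\label{left}
z\cdot\psi(f_\ph(z))=1.
\end{equation}

Part (a) of the next lemma is standard in complex convexity \cite{APS}, and part (c) is due to Webster \cite{W1}. We include the short proofs.

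\begin{lemma}\label{sigma}
\textup{(a)} We have $\Sigma=(\Obar\times\Om^*)\cap Q$, and $\Sigma$ projects one-to-one onto $b\Om$ and onto $b\Om^*$. The set $\Om^*$ is compact, is the closure of its interior, and has connected complement. Also, $\Om^{**}=\Om$.

\textup{(b)} The set $\Sigma$ is polynomially convex in $\C^{2n}$.

\textup{(c)} The manifold $\Sigma$ is totally real, of the maximal dimension $2n-1$ in $Q$.
\end{lemma}

\begin{proof}
(a) The complex hyperplanes that meet $\Obar$ and miss $\Om$ are the complex tangent planes, and each touches $\Obar$ once. This gives the formula for $\Sigma$ and the injectivity of both projections. The set $\Om^*$ is compact because $\Om$ is an open neighborhood of $0$. If the hyperplane $\{z\cdot\zeta=1\}$ misses $\Obar$, then $\zeta$ is interior to $\Om^*$. This applies to $t\zeta$ whenever $\zeta\in\Om^*$ and $0\le t<1$. Hence $\Om^*$ is the closure of its interior and is starshaped, so its complement is connected. If $(z,\zeta)\in\Sigma$, then $t\zeta\notin\Om^*$ for $t>1$, so $\Sigma$ projects onto $b\Om^*$. Every point outside $\Om$ lies on a complex hyperplane missing $\Om$, which gives $\Om^{**}=\Om$.

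(b) Let $(z,\zeta)$ be in the polynomial hull of $\Sigma$. Then $z\cdot\zeta=1$, $z\in\Obar$, and $\zeta$ is in the hull of $\Om^*$. If $w\in\Om$, the compact plane set $w\cdot\Om^*$ misses the ray $[1,\infty)$, and hence so does its hull. Thus $w\cdot\zeta\ne1$. So $\zeta\in\Om^*$, and $(z,\zeta)\in\Sigma$ by (a).

(c) A complex line tangent to $\Sigma$ would project to a line $\C v$ with $v\ne0$ and $v\cdot\partial\rho=0$. The derivative of $\partial\rho/(z\cdot\partial\rho)$ along $\sum\bar v_k\,\partial/\partial\bar z_k$ would vanish. Pairing this derivative with $v$ gives $\sum\rho_{j\bar k}v_j\bar v_k=0$, which is impossible.
\end{proof}

We refer to \cite{BCR} for semialgebraic sets. We shall use the Tarski--Seidenberg theorem and cylindrical decomposition. We shall also use that semialgebraic functions are algebraic, and that a real analytic algebraic function on a ball is semialgebraic.

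\section{Rational contact transformations}

The quadric $Q$ carries the holomorphic contact form $\alpha=\zeta\cdot dz=-z\cdot d\zeta$. A \emph{contact transformation} is a biholomorphic map between open subsets of $Q$ which multiplies $\alpha$ by a nonvanishing function. The interchange $\tau$ is one. A biholomorphic map $F$ of the $z$-space lifts to the contact transformation
$$F^\sharp(z,\zeta)=\Bigl(F(z),\frac{q}{F(z)\cdot q}\Bigr),\qquad q=\zeta\,DF(z)^{-1},$$
defined where the denominator is nonzero, and $(F^{-1})^\sharp$ is its inverse. When $F$ is a shear, we call $F^\sharp$ and $\tau F^\sharp\tau$ \emph{elementary} transformations. They are birational.

Products of point transformations and dualities are classical; see \cite{CD} for the birational case. We shall show that they approximate all polynomial contact flows. The method is that of Anders\'en and Lempert \cite{AL} and of Forstneri\v c and Rosay \cite{FR}. The use of birational maps that need only be regular near a totally real manifold is in the spirit of Koll\'ar and Mangolte \cite{KM}.

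Let $U=\{(z,p)\in\C^{2n}:\sigma\ne0\}$, where $\sigma=z\cdot p$, and map $U$ onto $Q$ by $\zeta=p/\sigma$. A function $H$ holomorphic on an open part of $Q$ determines a function $\widehat H(z,p)=\sigma H(z,p/\sigma)$ which is homogeneous of degree one in $p$. Hamilton's equations
$$\dot z=\widehat H_p,\qquad\dot p=-\widehat H_z$$
are invariant under scaling of $p$, so they define a holomorphic vector field $X_H$ on that part of $Q$. Define $[F,G]$ by
$$\widehat{[F,G]}=\widehat F_p\cdot\widehat G_z-\widehat F_z\cdot\widehat G_p .$$
This is the Poisson bracket, and so $[X_F,X_G]=X_{[F,G]}$.

Let $f(z)$ and $g(\zeta)$ be homogeneous polynomials of degrees $j$ and $k$. Then
$$\widehat f_p=fz,\quad\widehat f_z=fp+\sigma f_z,\quad
\widehat g_p=(1-k)gz+g_\zeta,\quad\widehat g_z=(1-k)gp.$$
It follows that, in the coordinates $(z,\zeta)$,
\begin{equation}\label{fields}
X_f=\bigl(fz,\ (j-1)f\zeta-f_z\bigr),\qquad
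X_g=\bigl((1-k)gz+g_\zeta,\ -g\zeta\bigr),
\end{equation}
and that
\begin{equation}\label{bracket}
[f,g]=(jk-j-k)fg-f_z\cdot g_\zeta .
\end{equation}
Euler's identity and the relation $z\cdot\zeta=1$ give
$$\sum_{i=1}^n(z_if)_z\cdot(\zeta_ig)_\zeta=(n+j+k)fg+f_z\cdot g_\zeta .$$
Apply \eqref{bracket} to the pairs $z_if$, $\zeta_ig$ and sum over $i$. The result is
$$\sum_{i=1}^n[z_if,\zeta_ig]=(jk-1-n-j-k)fg-f_z\cdot g_\zeta .$$
Subtracting this from \eqref{bracket}, we obtain the identity on which the paper rests:
\begin{equation}\label{key}
(n+1)fg=[f,g]-\sum_{i=1}^n[z_if,\zeta_ig].
\end{equation}

An \emph{elementary family} is a family $F_s^\sharp$ or $\tau F_s^\sharp\tau$, where $F_s(z)=z+sV(z)$ and $V=\mu^kav$ as in \eqref{shear}. On a given compact subset of $Q$, the members of such a family and their inverses are regular for small $s$. They depend holomorphically on $s$ and reduce to the identity at $s=0$. The \emph{velocity} of the family is its derivative at $s=0$. The velocity of $F_s^\sharp$ is $X_{\zeta\cdot V}$.

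\begin{lemma}\label{lie}
If $H$ is a polynomial, then $X_H$ is a finite sum of brackets $[Y,Z]$ in which $Y$ and $Z$ are velocities of elementary families.
\end{lemma}

\begin{proof}
Since $n\ge2$, every polynomial vector field on $\C^n$ is a finite sum of fields $\mu^kav$. This is the basic lemma of \cite{AL}; see also \cite[Chapter 4]{F}. Apply it to $V=f(z)z$, for which $\zeta\cdot V=f$. It shows that $X_f$ is a sum of velocities. By \eqref{fields}, $X_g$ is the image under $\tau$ of $X_f$ with $f(z)=-g(z)$, so $X_g$ is also a sum of velocities. Since $H$ is a sum of products $fg$, the lemma follows from \eqref{key}.
\end{proof}

Let $Q_R$ be the part of $Q$ where $|z|\le R$ and $|\zeta|\le R$. Call an elementary transformation \emph{$(\delta,R)$-small} if it and its inverse are regular on $Q_R$, and its shear is within $\delta$ of the identity in the $C^1$ norm on $\{|z|\le R\}$.

\begin{lemma}\label{euler}
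Suppose that $H$ is a polynomial, that $K\subset Q$ is compact, and that the flow $\Psi_t$ of $X_H$ is defined on $K$ and keeps it in $Q_{R-1}$ for $0\le t\le T$. For every $\delta>0$ there are $(\delta,R)$-small elementary transformations $E_1,\dots,E_N$ and times $t_j\in[0,T]$, with $t_N=T$, such that
$$|E_j\circ\dots\circ E_1-\Psi_{t_j}|<\delta\quad\text{on }K,\qquad j=1,\dots,N.$$
\end{lemma}

\begin{proof}
If $A_s$ and $B_s$ are elementary families with velocities $Y$ and $Z$, then Taylor's formula gives
$$B_s^{-1}A_s^{-1}B_sA_s=\mathrm{id}+s^2[Y,Z]+O(s^3)$$
on $Q_R$. Compose one such commutator for each bracket in Lemma~\ref{lie}. We obtain $C_s=\mathrm{id}+s^2X_H+O(s^3)$, which is a product of a fixed number of elementary transformations, each within $O(s)$ of the identity. Take $s=\sqrt{T/M}$ with $M$ large. The error made in one step is $O(M^{-3/2})$, so the usual estimate for Euler's method gives
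$$|C_s^{\,i}-\Psi_{iT/M}|=O(M^{-1/2})\quad\text{on }K,\qquad0\le i\le M.$$
Let $E_1,\dots,E_N$ be the factors of $C_s^M$. Each partial product is within $O(M^{-1/2})$ of some $C_s^{\,i}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{mapping}}

We may assume that $\ell\ge2$. Choose a smooth defining function of $\Om$ with positive definite real Hessian on $\C^n$, and approximate it by a real polynomial on a large ball $B$. In this way we may assume that $\Om=\{z\in B:\rho<0\}$, where $\rho$ is a polynomial with positive definite Hessian on $\overline B$ and $\rho>0$ on $bB$. Put
$$\rho_t=(1-t)(|z|^2-1)+t\rho,\qquad\Om_t=\{z\in B:\rho_t<0\},\qquad\Sigma_t=\Sigma(\Om_t).$$
For $t$ in a neighborhood of $[0,1]$, the domain $\Om_t$ is strongly convex and contains the origin. The domain $\Om_0$ is the unit ball, and $\Om_1=\Om$.

\smallskip\noindent\emph{Step 1. A holomorphic flow moves $\Sigma_0$ to $\Sigma_t$.}
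Holomorphic canonical transformations have been used in a similar way by Lempert \cite{L2} and Semmes \cite{S}. By Lemma~\ref{sigma}(c), the real analytic manifold $\mathcal S=\bigcup_t\Sigma_t\times\{t\}$ is totally real of maximal dimension in $Q\times\C$. Hence the function
$$h_t=-\frac{\partial\rho_t/\partial t}{2\,z\cdot\partial\rho_t}$$
extends holomorphically from $\mathcal S$ to a neighborhood. We claim that the real vector field $\partial/\partial t+X_{h_t}$ on $Q\times\R$ is tangent to $\mathcal S$.

To see this, consider the manifold
$$\mathcal N=\{(z,\,c\,\partial\rho_t(z),\,t):z\in b\Om_t,\ c>0\}\subset U\times\R .$$
It has real dimension $2n+1$ and lies over $\mathcal S$. On $\mathcal N$ we have $\rho_t=0$, so
$$\operatorname{Re}(p\cdot dz)=-\frac c2\,\frac{\partial\rho_t}{\partial t}\,dt=\widehat h_t\,dt .$$
Thus $\omega=d\operatorname{Re}(p\cdot dz-\widehat h_t\,dt)$ vanishes on $\mathcal N$. The form $\omega$ has rank $4n$ on a space of real dimension $4n+1$, and its kernel is spanned by the vector with $\dot t=1$, $\dot z=(\widehat h_t)_p$, $\dot p=-(\widehat h_t)_z$. An isotropic subspace of dimension $2n+1$ must contain this kernel. This proves the claim.

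The sets $\Sigma_t$ are compact. Hence the flow $\Psi_t$ of $X_{h_t}$ is defined for $0\le t\le1$ on a compact neighborhood $K$ of $\Sigma_0$ in $Q$, and it maps $\Sigma_0$ diffeomorphically onto $\Sigma_t$. Fix $R$ so that $\Psi_t(K)\subset Q_{R-3}$ for all $t$.

\smallskip\noindent\emph{Step 2. Approximation of the flow.}
By Lemma~\ref{sigma}(b), each $\Sigma_t$ has arbitrarily small polynomially convex compact neighborhoods in $\C^{2n}$. We can therefore divide $[0,1]$ into finitely many closed intervals $I$ and find polynomially convex compact sets $L_I$ such that, for $t\in I$, the set $\Sigma_t$ lies in the interior of $L_I$ and $\widehat h_t$ is holomorphic near $L_I$. Shrink $K$ so that $\Psi_t(K)$ also lies in the interior of $L_I$ for $t\in I$.

Now subdivide each $I$ finely. On each small interval, freeze $t$ and use the Oka--Weil theorem to approximate $\widehat h_t$ on $L_I$ by a polynomial $H$. Since $\widehat h_t=h_t$ on $Q$, the Cauchy estimates show that $X_H$ is close to $X_{h_t}$ on compact subsets of $Q$ interior to $L_I$. By continuous dependence of solutions of differential equations, the successive flows of these finitely many fields $X_H$ approximate $\Psi_t$ on $K$, uniformly in $t$.

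Apply Lemma~\ref{euler} to each of these flows, on a compact neighborhood of the relevant image of $K$. For any $\delta>0$ we obtain $(\delta,R)$-small elementary transformations $E_1,\dots,E_N$ and times $t_j$, with $t_N=1$, such that the products $\Phi_j=E_j\circ\dots\circ E_1$ satisfy
$$|\Phi_j-\Psi_{t_j}|<\delta\quad\text{on }K .$$
By the Cauchy estimates, $\Phi_j-\Psi_{t_j}$ is $O(\delta)$ in $C^\ell(\Sigma_0)$, uniformly in $j$.

\smallskip\noindent\emph{Step 3. The domains.}
Let $\pi(z,\zeta)=z$. The maps $\pi\Psi_t|_{\Sigma_0}$ form a compact family of embeddings onto strongly convex hypersurfaces. If $\delta$ is small, each $\pi\Phi_j$ therefore embeds $\Sigma_0$ as the real analytic boundary of a strongly convex domain $D_j$ containing the origin, and $\Om'=D_N$ is $(\ell,\epsilon)$-close to $\Om$. Let $D_0$ be the unit ball.

We claim that $\Phi_j(\Sigma_0)=\Sigma(D_j)$. The kernel of $\alpha$ meets each tangent space of $\Sigma_0$ in a space of real dimension $2n-2$. The same is true of $\Phi_j(\Sigma_0)$, because $\Phi_j$ is a contact transformation. At a point $(z,\zeta)\in\Phi_j(\Sigma_0)$, this space projects one-to-one into the complex hyperplane $\{v:\zeta\cdot v=0\}$, and so it fills that hyperplane. The hyperplane is therefore the complex tangent space of $bD_j$ at $z$. Since $z\cdot\zeta=1$, the claim follows.

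Next we check that $D_j$ comes from $D_{j-1}$ by a move. Let $F$ be the shear belonging to $E_j$. It is $C^1$ close to the identity on $\{|z|\le R\}$, so it agrees on $\{|z|\le R-1\}$ with a diffeomorphism of $\C^n$. This smaller ball contains all the sets $\overline D_j$ and $D_j^*$ in its interior. A compact set with connected complement is determined by its boundary. If $E_j=F^\sharp$, then $F(bD_{j-1})=bD_j$, and so $D_j=F(D_{j-1})$. If $E_j=\tau F^\sharp\tau$, then Lemma~\ref{sigma}(a) gives $F(bD_{j-1}^*)=bD_j^*$. Hence $F(D_{j-1}^*)=D_j^*$ and $D_j=(F(D_{j-1}^*))^*$.

Finally, $\Phi=\Phi_N$ is regular on $\Sigma_0$ and $\Phi^{-1}$ is regular on $\Sigma(\Om')$, since both are products of regular maps. Let $\overline\Phi$ be obtained from $\Phi$ by conjugating its coefficients. The set $\Sigma_0$ is invariant under conjugation, and $\bar y=\tau(y)$ for $y\in\Sigma_0$. Thus
$$\bar x=\overline\Phi\circ\tau\circ\Phi^{-1}(x)\qquad\text{for }x\in\Sigma(\Om').$$
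This is a rational reflection, and the proof is complete.\qed

\section{The proofs of Theorems \ref{main} and \ref{reflect}}

In this section and the next, $\Om$ is strongly convex, has real analytic boundary, and contains the origin. We say that a map of one variable $\lambda$ is \emph{algebraic of degree at most $d$} if each component $y$ satisfies an equation $P(\lambda,y)=0$ with $P\ne0$ and $\deg P\le d$.

\begin{lemma}\label{siegel}
Suppose that all geodesics, or all dual discs, are algebraic of degree at most $d$. Then $\Om$ is semialgebraic.
\end{lemma}

\begin{proof}
Write $x=z$ and $\gamma=\ph$ in the first case, and $x=\zeta$ and $\gamma=\psi$ in the second. Put $\gamma^*(\lambda)=\overline{\gamma(1/\bar\lambda)}$. The $2n$ components of $\gamma$ and $\gamma^*$ are holomorphic near the unit circle. Their germs at $\lambda=1$ generate a field of degree at most $d^{2n}$ over $\C(\lambda)$, and each has at most $d^{2n+1}$ poles on the compact Riemann surface of this field. Let $C=2nd^{2n+1}$. If $P$ is a polynomial of degree at most $k$, then $P(\gamma,\gamma^*)$ has at most $Ck$ poles. So it vanishes identically if it vanishes to order greater than $Ck$ at $\lambda=1$.

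Fix a point of $\Sigma$. Since $\Sigma$ has real dimension $2n-1$, it takes $O(k^{2n-1})$ linear conditions to make $P(x,\bar x)|_\Sigma$ vanish there to order greater than $Ck$. But $P$ has at least $k^{2n}/(2n)!$ coefficients. For large $k$ some $P\ne0$ satisfies the conditions. Then $P(x,\bar x)$ vanishes on the lifted boundary circle of every geodesic through our point. By (L4) it vanishes on all of $\Sigma$.

Thus the boundary of $\Obar$, or of $\Om^*$, lies in a proper real algebraic set $Z$. The compact set in question is the closure of its interior. It is therefore the closure of a union of components of $\C^n\setminus Z$, and so it is semialgebraic. Since $\Om$ is the interior of $\Obar$ and $\Om=\Om^{**}$, the lemma follows.
\end{proof}

\begin{lemma}\label{tarski}
Suppose that all geodesics are algebraic of degree at most $d$. Then $m$ and $\kappa$ are semialgebraic.
\end{lemma}

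\begin{proof}
We first show that the holomorphic functions on $\D$ which are algebraic of degree at most $d$ lie in finitely many semialgebraic families. Consider the set of triples $(P,\lambda,y)$ with $\deg P\le d$, $|\lambda|<1$ and $P(\lambda,y)=0$. Take a cylindrical decomposition of it, with the real variables in this order.

Given one of our functions $u$, choose an irreducible $P$ with $P(\lambda,u)=0$. Then $P(\lambda,\cdot)$ has finitely many zeros for every $\lambda$. If a cell $\Gamma$ of the $(P,\lambda)$-space meets the slice at $P$, the cells above $\Gamma$ are therefore disjoint graphs of continuous functions. The slice of $\Gamma$ is connected, so $u$ agrees on it with one of these functions. Hence the graph of $u$ is the slice $W_P$ of a union $W$ of cells. There are finitely many such unions. For each of them, the statement that $W_P$ is the graph of a holomorphic function on $\D$ is a first order condition on $P$.

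Let $\mathcal F$ be the set of maps $\D\to\Om$ whose components are holomorphic functions with graphs of the form $W_P$. It contains all the geodesics, so (L1) gives
$$m(z,w)=\min\{r\ge0:\ u(0)=z\text{ and }u(r)=w\text{ for some }u\in\mathcal F\}.$$
Similarly, $\kappa(z,v)$ is the infimum of $1/c$ over all $c>0$ such that $u(0)=z$ and $u'(0)=cv$ for some $u\in\mathcal F$. The domain $\Om$ is semialgebraic by Lemma~\ref{siegel}. Hence both functions are semialgebraic by the Tarski--Seidenberg theorem.
\end{proof}

We can now reflect the geodesics. Reflection across the lift of the boundary was introduced by Webster \cite{W1} and used by Lempert \cite{L1} to prove boundary regularity. For an algebraic boundary it is usually multivalued, as Webster's study of real ellipsoids shows \cite{W2}. Here it is single valued.

\begin{proof}[Proof of Theorem~\ref{reflect}]
Write $(\bar z,\bar\zeta)=A(z,\zeta)/A_0(z,\zeta)$ on $\Sigma$, where $A$ is a polynomial map and $A_0$ is a polynomial with no zero on $\Sigma$. Let $d$ bound their degrees in $\zeta$. Given a geodesic $\ph$ with dual disc $\psi$, put
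$$a=(\ph\cdot\pt)^d\,A(\ph,\psi),\qquad a_0=(\ph\cdot\pt)^d\,A_0(\ph,\psi).$$
These are holomorphic near $\overline\D$, and $(\bar\ph,\bar\psi)=a/a_0$ on the circle.

Since $\Sigma$ is a sphere of dimension at least three, $A_0$ has a continuous logarithm on $\Sigma$. Since $\ph\cdot\pt$ has winding number one, $a_0$ has exactly $d$ zeros in $\D$. The formula
$$(\ph,\psi)(\lambda)=\overline{(a/a_0)(1/\bar\lambda)},\qquad|\lambda|\ge1,$$
extends $(\ph,\psi)$ meromorphically to the Riemann sphere, with a common polar divisor of degree at most $d$ outside the disc. Hence $\ph$ is rational of degree at most $d$, and $\psi$ is rational of degree at most $d+1$. This proves (1). Clearing denominators in \eqref{left} gives (2), and Lemma~\ref{tarski} gives (3).
\end{proof}

Theorem~\ref{main} follows by translating $\Om$ so that it contains the origin and applying Theorems~\ref{mapping} and~\ref{reflect}.

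\section{Proof of Theorem \ref{char}}

We begin with a remark about degrees. Suppose that every geodesic is algebraic. A component $y$ of $\ph_{z,w}$ is algebraic of degree at most $d$ exactly when the functions $\lambda^iy^j$ with $i+j\le d$ are linearly dependent. This is the vanishing of a collection of determinants in the Taylor coefficients of $y$, and by (L3) these determinants are real analytic in $(z,w)$. By Baire's theorem, one value of $d$ serves for all components on an open set of pairs $(z,w)$. It then serves for all pairs. Every geodesic has the form $\ph_{z,w}$, so the degrees are bounded. The same argument applies to dual discs after the monomials are multiplied by $(\ph\cdot\pt)^d$.

\smallskip\noindent\emph{(2) implies (1) and (3).}
By the remark and Lemmas~\ref{siegel} and~\ref{tarski}, the domain $\Om$ and the functions $m$ and $\kappa$ are semialgebraic. This gives (1) and the last assertion of the theorem. The set $\Sigma$ is semialgebraic too. On the circle, $\psi$ is therefore a semialgebraic function of $\ph$, and so $\psi$ is algebraic. Equation \eqref{left} now shows that one coordinate $z_j$ is algebraic over the field generated by $f_\ph$ and the other coordinates. Hence $f_\ph$ is algebraic.

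\smallskip\noindent\emph{(3) implies (2).}
Take a complex line transverse to a level set of $f=f_\ph$, and let $z(\lambda)$ be the local inverse of $f$ on this line. It is algebraic. By \eqref{left}, $\psi(\lambda)$ is the value of $\partial f/(z\cdot\partial f)$ at $z(\lambda)$, so every dual disc is algebraic. By the remark and Lemma~\ref{siegel}, $\Om$ and $\Sigma$ are semialgebraic. Since $\Sigma$ projects one-to-one to the $\zeta$-space, $\ph$ is a semialgebraic function of $\psi$ on the circle. Hence $\ph$ is algebraic.

\smallskip\noindent\emph{(1) implies (2).}
Let $\ph$ be a geodesic and let $0<r<1/2$. We claim that $w=\ph(r)$ is the only solution in $\Om$ of
\begin{equation}\label{between}
m(\ph(0),w)=r,\qquad m(w,\ph(1/2))=\frac{1/2-r}{1-r/2}.
\end{equation}
If $w$ is a solution, then $f_\ph(w)$ lies in two closed hyperbolic discs, centered at $0$ and $1/2$, whose only common point is $r$. Let $\chi$ be the geodesic with $\chi(0)=\ph(0)$ and $\chi(r)=w$. Then $f_\ph\circ\chi$ fixes $0$ and $r$, so it is the identity. By (L2), $(\chi-\ph)\cdot\pt=0$ on $\overline\D$. For $|\lambda|=1$, this puts $\chi(\lambda)$ in the complex tangent plane at $\ph(\lambda)$. Strong convexity gives $\chi=\ph$, which proves the claim.

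By (1) and (L3), $m$ is semialgebraic near each point off the diagonal. The claim and \eqref{between} then show that $r\mapsto\ph(r)$ is semialgebraic near $r=1/4$. Hence $\ph$ is algebraic.\qed

\section{An example}

We close with a domain whose rational reflection can be written down. Let $\Om\subset\C^2$ be the Reinhardt domain with boundary
$$|z_1|^2=t(1+t)^2(2-t),\qquad|z_2|^2=(1-t)(1+t)(2-t)^2,\qquad0\le t\le1 .$$
This curve is a Horn--Kapranov parametrization \cite{K}. One checks that
$$t\,d\log|z_1|+(1-t)\,d\log|z_2|=0.$$
Hence $z_1\zeta_1=t$ and $z_2\zeta_2=1-t$ on $\Sigma(\Om)$. With $u=t/(1-t)$ we get
$$\Bigl|\frac{z_1}{z_2}\Bigr|^2=u\,\frac{2u+1}{u+2},\qquad
\Bigl|\frac{\zeta_1}{\zeta_2}\Bigr|^2=u\,\frac{u+2}{2u+1}.$$
Both expressions have positive derivative for $u\ge0$, and the situation at $u=\infty$ is symmetric to that at $u=0$. So $b\Om\cap\R^2$ is a real analytic curve of positive curvature, and $\Om$ is strongly convex with real analytic boundary.

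On $\Sigma(\Om)$ we have, with $t=z_1\zeta_1$,
$$\bar z_1=\zeta_1(1+t)^2(2-t),\qquad\bar z_2=\zeta_2(1+t)(2-t)^2,$$
$$\bar\zeta_1=\frac{z_1}{(1+t)^2(2-t)},\qquad\bar\zeta_2=\frac{z_2}{(1+t)(2-t)^2}.$$
By Theorem~\ref{reflect}, the geodesics of $\Om$ are rational and $m(z,w)$ is algebraic.

By Cartan's theorem, a bounded Reinhardt domain that contains the origin and is biholomorphic to the ball has the form $c_1|z_1|^2+c_2|z_2|^2<1$. The curve above passes through $(0,4)$, $(27/16,27/16)$ and $(4,0)$, so it is not a line. Thus $\Om$ is not biholomorphic to the ball, and by \cite{EXX} its Bergman kernel is transcendental.

\end{document}
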